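# Limits of Vietoris coalgebras on arbitrary topological spaces: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the endofunctors of **Top** built from arbitrary constants, products, coproducts, function spaces, the compact and lower Vietoris functors, and other standard powerspaces and spaces of measures. We determine exactly which have a terminal coalgebra and which have a complete category of coalgebras, and we show that all have an initial algebra. For Vietoris polynomial functors, the terminal chain converges in $\omega+\omega$ steps or never, and this bound is sharp. The results answer questions of Hofmann, Neves and Nora and an open problem of Adámek, Milius and Moss.

## 1. Introduction

No separation axioms are assumed, and compact does not imply Hausdorff. For an open set $U\subseteq X$, let $\Diamond U$ consist of the sets meeting $U$, and $\Box U$ of the sets contained in $U$.

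- The *compact Vietoris space* $VX$ consists of all compact subsets of $X$, with subbase the sets $\Diamond U$ and $\Box U$. On maps, $Vf(K)=f[K]$.
- The *lower Vietoris space* $HX$ consists of all closed subsets, with subbase the sets $\Diamond U$. On maps, $Hf(C)=\overline{f[C]}$. The nonempty closed sets form a subfunctor $H^+$.

### 1.1 Previous results

Hofmann, Neves and Nora [HNN] proved that a polynomial in $V$ has a terminal coalgebra on **Top** if it restricts to Hausdorff spaces. They proved the same for a polynomial in $H$ that restricts to stably compact spaces. Over these subcategories, the categories of coalgebras are complete. Over **Top** they obtained equalisers and certain codirected limits. They left open the existence of products, and asked for the weakest setting in which Vietoris functors preserve codirected limits.

Adámek, Milius and Moss [AMM] treated polynomials in $V$ with composition and infinite products and coproducts. For Hausdorff constants, they obtained a terminal coalgebra in $\omega$ steps and deduced that an initial algebra exists. Their Open Problem 7.21(1) asks whether every such functor has a terminal coalgebra when the constants are arbitrary.

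Goubault-Larrecq [GL] proved that powerspace and valuation functors preserve codirected limits under hypotheses such as sobriety, local compactness, or the presence of embedding–projection pairs.

### 1.2 The functors

A *modality* for a functor $M\colon\mathbf{Top}\to\mathbf{Top}$ assigns to every open $U\subseteq X$ an open set $m(U)\subseteq MX$, so that

$$(Mf)^{-1}(m(U))=m(f^{-1}U),\qquad m\Big(\bigcup_n U_n\Big)=\bigcup_n m(U_n)\quad\text{for } U_0\subseteq U_1\subseteq\cdots .$$

In particular, $m$ is monotone. Call $M$ *modal* if it has a family of modalities whose values form a subbase of each $MX$. This is the sequential version of the "nice" functors of [GL]. Call $M$ *$T_0$-modal* if, moreover, every $MX$ is $T_0$.

The functor $V$ is modal. So is the function space $(-)^B$ with the compact-open topology, for any space $B$. The following are $T_0$-modal:

- $H$ and $H^+$;
- the Smyth powerspace of compact saturated sets, and the $T_0$-quotient of $V$;
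- continuous valuations, and Borel probability measures, with the subbase $\{\mu:\mu(U)>r\}$.

We study the functors defined by well-founded expressions

$$E::=\mathbf x\ \mid\ A\ \mid\ \prod_{i\in I}E_i\ \mid\ \coprod_{i\in I}E_i\ \mid\ E^B\ \mid\ VE\ \mid\ GE .$$

Here $\mathbf x$ denotes the identity functor, the *constants* $A$ and *exponents* $B$ are arbitrary spaces, $I$ is any set, and $G$ is any $T_0$-modal functor. This class is closed under composition. An expression is *Vietoris polynomial* if the only $G$ it may use is $H$. This includes the Vietoris polynomial functors of [HNN] and [AMM].

An expression is *reduced* if its exponents are nonempty and $E1\ne\emptyset$ for every subexpression $E$. If $E1=\emptyset$, then $E$ is constantly empty. By induction, deleting empty summands and evaluating constant subexpressions, every expression is either constantly empty or equivalent to a reduced one. The constantly empty functor has only the empty coalgebra, and we disregard it.

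An occurrence of a subexpression is *exposed* if it does not lie in the argument of any $G$.

**Definition.** A reduced expression is *wild* if some exposed occurrence of $\mathbf x$ lies in the argument of a $V$. Otherwise it is *tame*. A space is *compactly Hausdorff* if all its compact subspaces are Hausdorff.

### 1.3 New results

Let $F$ be given by a reduced expression.

**Theorem A (classification).**

1. The following are equivalent: $F$ is tame; $\operatorname{Coalg}F$ is complete; $\operatorname{Coalg}F$ has binary products; every space has a cofree $F$-coalgebra.
2. The following are equivalent:
   - $F$ has a terminal coalgebra;
   - the terminal chain of $F$ converges;
   - $F$ is tame, or all $F^n1$ $(n<\omega)$ are $T_1$;
   - $F$ is tame, or all $F^n1$ $(n<\omega)$ are compactly Hausdorff.

**Theorem B (Vietoris polynomials).** Let $F$ be Vietoris polynomial.

1. If $F$ is tame, its terminal chain converges at $\omega+\omega$. For $FX=\mathbb Q\times X\times HX$ it does not converge earlier.
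2. If $F$ is wild, it has a terminal coalgebra if and only if $F1$ is compactly Hausdorff. Equivalently, $H$ does not occur and all constants are compactly Hausdorff. In that case:
   - the terminal chain converges at $\omega$;
   - the cofree coalgebra on $A$ exists exactly when $A$ is compactly Hausdorff;
   - every small diagram of compactly Hausdorff coalgebras has a limit in $\operatorname{Coalg}F$.

**Theorem C (initial algebras).** Every $F$, tame or wild, has an initial algebra and a free algebra on every space.

**Theorem D (the weakest setting for $V$).** Compactly Hausdorff spaces are closed under $V$ and under limits, and $V$ preserves their codirected limits. Conversely, suppose a class of spaces is closed under $V$ and finite products, and $V$ preserves the limit in **Top** of every inverse sequence in the class. Then all its members are compactly Hausdorff.

**Theorem E (no general bound).** For every ordinal $\alpha$ there is a metrizable space $A$ such that the terminal chain of the tame functor $A\times H^+(-)$ does not converge at $\alpha$. The chain of $\mathbb Q\times H^+(-)$ converges at no countable ordinal.

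Here are some consequences.

- Every polynomial in $H$, with arbitrary constants, has a complete category of coalgebras over **Top**. In contrast, $\operatorname{Coalg}V$ lacks binary products.
- $A\times V(-)$ has no terminal coalgebra when $A$ is the Sierpiński space, an infinite cofinite space, or the line with two origins. So the problem in [AMM] has a negative answer even for $T_1$ constants. By Theorem C, these functors nevertheless have fixed points.
- $A\times V(-)$ does have a terminal coalgebra when $A$ is an uncountable cocountable space, which is not Hausdorff.
- $V\times H$ has no terminal coalgebra, whereas $VH$ and $HV$ have complete categories of coalgebras. So does $V(A\times\operatorname{Prob}(-))$, for every space $A$.

**Sources of ideas.** Turning the terminal chain into a chain of subobjects follows Worrell [W]; see also Moss and Viglizzo [MV] for measurable spaces. Lemma 2.1 is a pointwise refinement of lemmas in [HNN, §3.2] and [GL, §3]. The truncations in §6.1 are inspired by the embedding–projection method [SP]. Related nonexistence results for Kripke frames and Hausdorff functors appear in [GS, BK, HN].

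## 2. Preservation properties

Write $x\le y$ if every open set containing $x$ contains $y$, and $x\equiv y$ if $x\le y\le x$. Let ${\uparrow}S$ be the upward closure of $S$. Continuous maps are monotone, and closed sets are downward closed. We compare maps pointwise.

A cone $(f_n\colon X\to X_n)$ over an inverse sequence is *initial at* $x$ if every neighbourhood of $x$ contains a set $f_n^{-1}(U)\ni x$ with $U$ open. It suffices to check subbasic neighbourhoods. The cone is *initial* if it is initial at every point. A single map is treated as a constant cone. An initial cone with $T_0$ domain is jointly injective, and an injective initial map is an embedding.

**Lemma 2.1.** Let $E$ be an expression. If $(f_n\colon X\to X_n)$ is initial at every point of a subspace $S\subseteq X$, then $(Ef_n)$ is initial at every point in the image of $ES\to EX$.

*Proof.* The property holds for the identity and for constants. It passes to products, coproducts and composites. It remains to prove it for a modal functor $M$.

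Let $u\in MX$ be the image of $u'\in MS$, and suppose $u\in m(U)$. Let $U_n\subseteq X_n$ be the largest open set such that $O_n=f_n^{-1}(U_n)$ is contained in $U$. The sets $O_n$ increase, and $U\cap S=\bigcup_n(O_n\cap S)$. Hence

$$u'\in m(U\cap S)=\bigcup_n m(O_n\cap S).$$

For some $n$, therefore, $u\in m(O_n)=(Mf_n)^{-1}(m(U_n))\subseteq m(U)$. ∎

Call $f\colon X\to Y$ an *equivalence* if it is initial and every point of $Y$ is $\equiv$ to a point of $f[X]$.

**Lemma 2.2.** Let $E$ and $E_i$ be expressions, and let $G$ be $T_0$-modal.

(a) $E$ preserves initial cones and embeddings, and $GE$ sends initial maps to embeddings.

(b) If $f\le g$, then $Ef\le Eg$.

(c) $GE$ sends equivalences to homeomorphisms.

(d) If $E$ and the $E_i$ preserve the limit of a given inverse sequence, then so do $\prod E_i$, $\coprod E_i$ and $E^B$. So does $VE$, provided $E$ sends the connecting maps to embeddings.

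*Proof.* (a) Apply Lemma 2.1 with $S=X$. Products, coproducts, $(-)^B$ and $V$ preserve injections, and $G$ has $T_0$ values.

(b) The inequality $f\le g$ means that $f^{-1}U\subseteq g^{-1}U$ for all open $U$. Use induction and monotonicity of the modalities.

(c) For an equivalence $f$, choose a function $g$ with $fg\equiv\mathrm{id}$. Then $g^{-1}f^{-1}U=U$ for open $U$, so $g$ is continuous. By (b) and the $T_0$ property, $GEf\circ GEg=\mathrm{id}$. So the embedding $GEf$ is surjective.

(d) For the first three constructions, the comparison map to the limit is clearly bijective, and it is initial by (a). For the last, the limit of a decreasing sequence of subspaces $Y_n$ is their intersection, and $V(\bigcap Y_n)=\bigcap VY_n$. ∎

By (a), we regard $ES$ as a subspace of $EX$ whenever $S\subseteq X$.

We recall some standard facts [AMM2]. The *terminal chain* of $F$ is given by $W_0=1$, $W_{\alpha+1}=FW_\alpha$, and limits at limit ordinals. Its connecting maps $w^\beta_\alpha\colon W_\beta\to W_\alpha$ satisfy $w^{\beta+1}_{\alpha+1}=Fw^\beta_\alpha$. The chain *converges at* $\alpha$ if $w^{\alpha+1}_\alpha$ is invertible. The inverse is then a terminal coalgebra, and the chain converges at every later ordinal. At a limit ordinal $\alpha$, convergence means that $F$ preserves the limit $W_\alpha$. A cofree $F$-coalgebra on $A$ is the same as a terminal coalgebra of $A\times F$.

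Every coalgebra $c\colon X\to FX$ has a *canonical cone* $c_\alpha\colon X\to W_\alpha$ with $c_{\alpha+1}=F(c_\alpha)\circ c$. Homomorphisms commute with canonical cones. Since $c$ is a homomorphism from $(X,c)$ to $(FX,Fc)$, we get

$$(Fc)_{n+1}=F(c_n).\tag{1}$$

**Lemma 2.3.** For $\alpha\ge\omega$, the cone $(w^\alpha_n)_{n<\omega}$ is initial. Hence $w^\beta_\alpha$ is initial for $\beta\ge\alpha\ge\omega$.

*Proof.* This holds at $\omega$ by definition. It passes to successors by Lemma 2.2(a), and to limits by transitivity of initial topologies. ∎

## 3. Tame functors

A *block* of $F$ is an exposed subexpression of the form $GE$. An exposed subexpression is *guarded* if it contains no exposed $\mathbf x$. Guarded subexpressions are thus built from constants and blocks by products, coproducts, powers and $V$. A tame expression is built from $\mathbf x$ and guarded subexpressions using only products, coproducts and powers.

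**Proposition 3.1.** The terminal chain of a tame functor converges.

*Proof.* The images of the spaces $W_\alpha$ in $W_\omega$ decrease, so they are constant from some $\lambda\ge\omega$ on. By Lemma 2.3, two points of $W_\alpha$ with the same image in $W_\omega$ are $\equiv$. So $w^\beta_\alpha$ is an equivalence whenever $\beta\ge\alpha\ge\lambda$.

By Lemma 2.2(c), every block sends these maps to homeomorphisms. Hence so does every guarded subexpression. In particular, guarded subexpressions preserve the limit $W_{\lambda+\omega}=\lim_n W_{\lambda+n}$. By Lemma 2.2(d), so does $F$. ∎

The next lemma is the usual construction of limits inside cofree coalgebras; compare [GS].

**Lemma 3.2.** Let $(D_i,d_i)$ be a small diagram of $F$-coalgebras, and let $(l_i\colon L\to D_i)$ be the limit of the underlying spaces. If $L\times F$ has a terminal coalgebra, the diagram has a limit.

*Proof.* Call an $(L\times F)$-coalgebra $\langle f,y\rangle\colon Y\to L\times FY$ *good* if each $l_if$ is an $F$-homomorphism. Good coalgebras and their homomorphisms form the category of cones over the diagram.

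Let $\langle\varepsilon,\gamma\rangle\colon C\to L\times FC$ be terminal. Let $S\subseteq C$ be the union of the images of all homomorphisms $g\colon Y\to C$ with $Y$ good. For such a $g$, the map $\gamma g=Fg\circ y$ takes values in $FS$. Since $F$ preserves embeddings, $S$ is a subcoalgebra, and each $g$ is a homomorphism into $S$. Moreover,

$$d_il_i\varepsilon g=d_il_if=F(l_if)\circ y=F(l_i\varepsilon)\circ\gamma g.$$

So $S$ is good, and it is terminal among good coalgebras. ∎

If $F$ is tame, so is $L\times F$ for every nonempty $L$. Hence **a tame functor has all cofree coalgebras and a complete category of coalgebras.**

## 4. Compactly Hausdorff spaces

**Lemma 4.1.**

(a) Compactly Hausdorff spaces are $T_1$. A space with a jointly injective family of continuous maps into compactly Hausdorff spaces is compactly Hausdorff. The class is closed under limits, coproducts, powers $(-)^B$ and $V$.

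(b) $X$ is compactly Hausdorff if and only if $VVX$ is $T_1$.

*Proof.* (a) The first claim holds because two-point sets are compact. The second holds because continuous images of compact sets are compact. It gives closure under limits and, using evaluation maps, under powers. A compact subspace of a coproduct is a finite sum of compact subspaces of the summands.

Now let $X$ be compactly Hausdorff and let $\mathcal K\subseteq VX$ be compact. The set $L=\bigcup\mathcal K$ is compact: for a directed open cover $(U_i)$ of $L$, the sets $\Box U_i$ cover $\mathcal K$, so one of them contains $\mathcal K$. Thus $L$ is Hausdorff. Therefore $VL$ is Hausdorff [M], and so is its subspace $\mathcal K$.

(b) One direction follows from (a). For the other, let $K\subseteq X$ be compact, and let $x\ne y$ be points of $K$ without disjoint neighbourhoods in $K$. The set $\mathcal A=\{\{k\}:k\in K\}$ is compact in $VX$, being a continuous image of $K$.

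Consider a basic neighbourhood $\Box U\cap\Diamond U_1\cap\dots\cap\Diamond U_n$ of $\{x,y\}$. Let $N_x$ be the intersection of $U$ with those $U_i$ that contain $x$, and define $N_y$ likewise. There is a point $k\in K\cap N_x\cap N_y$, and $\{k\}$ lies in the given neighbourhood. So $\{x,y\}$ lies in the closure of $\mathcal A$.

It follows that $\mathcal A\cup\{\{x,y\}\}\le\mathcal A$ in $VVX$. These two points are distinct, so $VVX$ is not $T_1$. ∎

**Proof of Theorem D.** The closure properties are in Lemma 4.1. For preservation we follow Zenor's argument for Hausdorff spaces [Z].

Let $(p_i\colon L\to X_i)$ be a codirected limit of compactly Hausdorff spaces. Since $\Box$ and $\Diamond$ preserve all directed unions, the proof of Lemma 2.1 shows that $(Vp_i)$ is initial. As $VL$ is $T_1$, the comparison map $VL\to\lim VX_i$ is an embedding. A point $(K_i)$ of $\lim VX_i$ is a codirected system of compact Hausdorff spaces with surjective connecting maps. Its limit is a compact subset of $L$ that projects onto every $K_i$ [E, §3.2]. So the comparison map is surjective.

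Conversely, suppose the given class contains a space $X$ that is not compactly Hausdorff. Then it contains $Y=VVX$, which has distinct points $a\le b$. In $Y^\omega=\lim Y^n$, consider

$$\{a,b\}^\omega\qquad\text{and}\qquad\{a,b\}^\omega\setminus\{(b,b,\dots)\}.$$

Both sets are compact, because both have the least element $(a,a,\dots)$. They have the same image in every $Y^n$. So $V$ does not preserve this limit. ∎

## 5. Wild functors

**Lemma 5.1.** Let $E$ be an exposed subexpression of $F$. For pointed spaces $X$ there are continuous injections $EX\to FX$, natural in base-point-preserving maps. If $F$ is wild, there are such natural continuous injections $j\colon VX\to FX$.

*Proof.* Follow the finite path from $E$ to the root of $F$. At each step, use the singleton map $Y\to VY$, the inclusion of constant maps $Y\to Y^B$, or a coproduct injection, as appropriate. At a product, fix elements $u_i\in E_i1$ for the other factors, and fill those coordinates with $E_i(x_0)(u_i)$, where $x_0\colon1\to X$ is the base point.

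If $F$ is wild, it has an exposed subexpression $VE$ such that $E$ contains an exposed $\mathbf x$. The first part gives injections $X\to EX$ and $VEX\to FX$. Let $j$ be the composite $VX\to VEX\to FX$. ∎

The next two results use only the existence of $j$. They therefore hold for *every* endofunctor of **Top** admitting such a family of injections.

For a finite pointed space $X$, its *full coalgebra* is the constant map $X\to FX$ whose value is $j(X)$, the image of the element $X\in VX$.

**Lemma 5.2.** Suppose a possibly empty family of full coalgebras $X_i$ has a product $(Z,\zeta)$, with projections $\pi_i$. Let $z_0\in Z$ project to all the base points. Let $K\subseteq Z$ be finite and nonempty, with $\pi_i[K]=X_i$ for all $i$. Then $N=|{\uparrow}K|$ is finite, and

$$2^N/N\le2^{|K|+1}.$$

*Proof.* We adjoin new states to $Z$ in two ways. Each time, the base point is $z_0$, and we extend $\pi_i$ by sending all new states to the base point of $X_i$.

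First, extend $\zeta$ to $Z+\{*\}$ by $*\mapsto j(K\cup\{*\})$. The extended projections are homomorphisms, by naturality of $j$ and because $\pi_i[K]=X_i$. They induce a homomorphism $Z+\{*\}\to Z$, which is the identity on $Z$ by uniqueness. Let $c$ be the image of $*$, and put $C=K\cup\{c\}$. Then

$$\zeta(c)=j(C),\qquad\text{and $c$ projects to all the base points.}\tag{2}$$

Put $U={\uparrow}C$ and $\mathcal S=\{S:C\subseteq S\subseteq U\}$. Every open set containing the finite set $C$ contains $U$. So every $S\in\mathcal S$ is compact, and $C\le S$ in $VZ$. Give $\mathcal S$ the subspace topology from $VZ$.

Second, extend $\zeta$ to $Z+\mathcal S$ by the composite

$$\mathcal S\xrightarrow{\,j\,}FZ\longrightarrow F(Z+\mathcal S).$$

The extended projections are again homomorphisms, since $\pi_i[S]=X_i$. The induced homomorphism to $Z$ has the form $[\mathrm{id},s]$, where $s\colon\mathcal S\to Z$ is continuous and $\zeta(s(S))=j(S)$. In particular, $s$ is injective.

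By (2), the identity on $Z$ together with $C\mapsto c$ is a homomorphism $Z+\{C\}\to Z$ commuting with the projections. Uniqueness gives $s(C)=c$. By monotonicity, $c\le s(S)$ for all $S\in\mathcal S$. Thus $s$ maps $\mathcal S$ injectively into $U$, and

$$2^{|U\setminus C|}\le|U|.$$

By Cantor's theorem, $U$ is finite. Hence $2^{|U|}/|U|\le2^{|C|}\le 2^{|K|+1}$. Finally, $N\le|U|$, and $2^n/n$ is nondecreasing for integers $n\ge1$. ∎

**Proposition 5.3.** Let $F$ be wild.

(a) Some three-point $T_0$ coalgebra has no product with itself.

(b) If $F$ has a terminal coalgebra $(T,\tau)$, then $T$ is $T_1$.

*Proof.* (a) Take the full coalgebra on $X=\{0<1<2\}$, with the upper sets open and base point $0$. Suppose it has a square $Z$. The two projections from the full coalgebra on the space $X\times X$, pointed by $(0,0)$, are homomorphisms. They induce a continuous injection $g\colon X\times X\to Z$.

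Take $z_0=g(0,0)$, and let $K$ be the image of the diagonal. Then $|K|=3$, and ${\uparrow}K$ contains all nine points of the image of $g$. Lemma 5.2 gives $2^9/9\le16$, which is false.

(b) There is a one-point coalgebra, so $T$ is nonempty; choose a base point. Lemma 5.2, applied to the empty family with $K=\{t\}$, gives $|{\uparrow}t|\le4$ for every $t\in T$.

The map $\sigma=\tau^{-1}j\colon VT\to T$ is a continuous injection. Every nonempty $S\subseteq{\uparrow}t$ satisfies $\{t\}\le S$ in $VT$. Hence

$$|{\uparrow}\sigma(\{t\})|\ge2^{|{\uparrow}t|}-1.$$

If $|{\uparrow}t|\ge2$ for some $t$, two applications of this inequality give a point $t'$ with $|{\uparrow}t'|\ge7$, a contradiction. So $T$ is $T_1$. ∎

**Proof of Theorem A.** *Part 2.* For tame $F$, all four conditions hold by Proposition 3.1. Let $F$ be wild. Convergence always gives a terminal coalgebra.

Suppose a terminal coalgebra $T$ exists. Since $1$ is a retract of $T$, each $W_n=F^n1$ is a retract of $F^nT\cong T$. So $W_n$ is $T_1$ by Proposition 5.3(b).

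Suppose all $W_n$ are $T_1$. They are nonempty, so there are continuous injections $VVW_n\to VW_{n+1}\to W_{n+2}$. Thus $VVW_n$ is $T_1$, and $W_n$ is compactly Hausdorff by Lemma 4.1(b).

Suppose all $W_n$ are compactly Hausdorff. We show by induction on exposed subexpressions $E$ that the initial cone $(Ew^\omega_n)_n$ is jointly injective.

- This is clear for $\mathbf x$ and for constants. It holds for blocks because their values are $T_0$.
- It passes to products, coproducts and powers.
- Consider an exposed $VE$. Each $EW_n$ injects continuously into $W_{n+1}$ by Lemma 5.1, so it is compactly Hausdorff. By the induction hypothesis and Lemma 4.1(a), $EW_\omega$ is compactly Hausdorff. So $VEW_\omega$ is $T_1$, and the initial cone is jointly injective.

Taking $E=F$ shows that $w^{\omega+1}_\omega$ is an embedding. Since $F$ preserves embeddings, the spaces $W_\alpha$ for $\alpha\ge\omega$ form a decreasing chain of subspaces of $W_\omega$. This chain stabilises, so the terminal chain converges.

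*Part 1.* Section 3 covers tame functors. A wild functor lacks binary products by Proposition 5.3(a). It also lacks a cofree coalgebra on the Sierpiński space $\mathbb S$, by part 2: the functor $\mathbb S\times F$ is wild, and $\mathbb S\times F1$ is not $T_1$. ∎

**Proof of Theorem B(2).** If a terminal coalgebra exists, then $F1$ is compactly Hausdorff by Theorem A.

If $F1$ is compactly Hausdorff, then so is $E1$ for every exposed $E$, by Lemma 5.1. But $HE1$ is never $T_1$ for reduced $E$, since $\emptyset\le E1\ne\emptyset$. So there are no blocks, and all constants are compactly Hausdorff.

Assume these last conditions. By induction, using Lemmas 2.2(d) and 4.1(a) and Theorem D, every subexpression preserves compactly Hausdorff spaces and limits of inverse sequences of them. So the terminal chain converges at $\omega$.

Applying this equivalence to $A\times F$ gives the claim about cofree coalgebras. Lemmas 3.2 and 4.1(a) then give the claim about limits. ∎

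## 6. The length of the terminal chain

### 6.1 Proof of Theorem B(1)

Let $F$ be a tame Vietoris polynomial functor.

**A truncating coalgebra on $W_\omega$.** Obtain $F^\circ$ from $F$ by replacing every block with $1$. Collapsing the blocks gives a natural transformation $p\colon F\to F^\circ$. Choosing $\emptyset$ in every block gives a natural transformation $e\colon F^\circ\to F$. Since $\emptyset$ is the least point of every $HY$, we have $ep\le\mathrm{id}$.

By tameness and Lemma 2.2(d), $F^\circ$ preserves limits of inverse sequences. So the maps $p\circ w^\omega_{n+1}\colon W_\omega\to F^\circ W_n$ induce a map $d\colon W_\omega\to F^\circ W_\omega$. Put $c=ed\colon W_\omega\to FW_\omega$. Then

$$Fw^\omega_n\circ c=ep\circ w^\omega_{n+1}\le w^\omega_{n+1}.$$

By induction and Lemma 2.2(b), the canonical cone of $c$ satisfies $c_n\le w^\omega_n$ for all $n<\omega$.

Write $Z=W_{\omega+\omega}$ and $z_\alpha=w^{\omega+\omega}_\alpha$. Let $t_k\colon W_{\omega+k}\to Z$ be the canonical map of the coalgebra $(F^kW_\omega,F^kc)$. By (1), $z_{k+m}t_k=F^k(c_m)$. Since $c_0=w^\omega_0$, we obtain

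$$z_nt_k\le w^{\omega+k}_n\quad\text{for all }n<\omega,\qquad\text{with equality for }n\le k.\tag{3}$$

**Blocks preserve the limit $Z$.** Let $HE$ be a block. The comparison map $HEZ\to\lim_{\alpha<\omega+\omega}HEW_\alpha$ is initial with $T_0$ domain, so it is an embedding. Given a point $(C_\alpha)$ of this limit, put

$$C=\overline{\bigcup_{k<\omega}Et_k[C_{\omega+k}]}\subseteq EZ.$$

For finite $n$, the set $HEz_n(C)$ is the closure of $\bigcup_kE(z_nt_k)[C_{\omega+k}]$. By (3) and Lemma 2.2(b), every term of this union lies in the downward closed set $C_n$. The term with $k=n$ is dense in $C_n$. So $HEz_n(C)=C_n$.

For infinite $\alpha$, the cone $(HEw^\alpha_n)_n$ is initial by Lemmas 2.3 and 2.2(a), and hence jointly injective. So $HEz_\alpha(C)=C_\alpha$ as well. The comparison map is therefore a homeomorphism.

**Convergence.** Blocks send the connecting maps of the sequence $(W_{\omega+k})_k$ to embeddings, and they preserve its limit $Z$. By Lemma 2.2(a) and (d), all guarded subexpressions have these two properties. By Lemma 2.2(d) again, $F$ preserves the limit. So the chain converges at $\omega+\omega$.

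**Sharpness.** First, $H$ does not preserve the limit $\mathbb Q^\omega=\lim\mathbb Q^n$. Enumerate $\mathbb Q$ as $q_1,q_2,\dots$, and for $n\geq1$ put

$$C_n=\{(s,r_1,\dots,r_{n-1})\in\mathbb Q^n:(s-q_i)r_i=1\text{ for all }i<n\}.$$

This closed set is homeomorphic to $\mathbb Q\setminus\{q_1,\dots,q_{n-1}\}$ via its first coordinate. So $C_{n+1}$ projects densely into $C_n$, and $(C_n)$ is a point of $\lim H\mathbb Q^n$. No point of $\mathbb Q^\omega$ projects into every $C_n$. Hence $(C_n)$ does not come from $H\mathbb Q^\omega$.

Now let $FX=\mathbb Q\times X\times HX$. The functor $\mathbb Q\times(-)$ is a natural retract of $F$, so its terminal sequence $(\mathbb Q^n)$ is a retract of $(W_n)$. It follows that $HW_\omega\to\lim HW_n$ is not surjective. As $W_\omega\neq\emptyset$, the map $w^{\omega+1}_\omega$ is not surjective either.

The identity functor is also a natural retract of $F$, so $F$ reflects isomorphisms. Hence no $F^kw^{\omega+1}_\omega$ is invertible, and the chain does not converge before $\omega+\omega$. ∎

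### 6.2 Proof of Theorem E

We may assume that $\alpha$ is infinite. Give $\alpha+1$ the discrete topology, and let $D\subseteq(\alpha+1)^\omega$ consist of the eventually constant sequences. Let $\rho(d)$ be the eventual value of $d$. Every fibre of $\rho$ is dense in $D$. Define the metrizable spaces

$$P=\coprod_{n\ge1}D^n,\qquad A=\{(d_1,\dots,d_n)\in P:\rho(d_1)>\dots>\rho(d_n)\}.$$

For $u\in P$, let $uD$ be the set of extensions of $u$ by one entry, and let $\rho(u)$ be the value of $\rho$ on the last entry of $u$. The relation $v\in uD$ is closed in $P\times P$. The map $u\mapsto uD$ from $P$ to $H^+P$ is continuous, because the projections $D^{n+1}\to D^n$ are open.

Let $W_\beta\subseteq\widehat W_\beta$ be the terminal chains of $A\times H^+$ and $P\times H^+$. A pair $(u,C)\in\widehat W_{\beta+1}$ lies in $W_{\beta+1}$ exactly when $u\in A$ and $C$ is the closure of a nonempty subset of $W_\beta$. Let $c_\beta\colon P\to\widehat W_\beta$ be the canonical cone of the coalgebra $c(u)=(u,uD)$.

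**Claim.** If $u\in A$ and $\rho(u)\ge\beta$, then $c_\beta(u)\in W_\beta$.

We use induction on $\beta$. The zero and limit cases are immediate. Suppose $\rho(u)\ge\beta+1$. The points $ud$ with $\rho(d)=\beta$ lie in $A$ and are dense in $uD$. By induction, $c_\beta$ maps them into $W_\beta$. So $c_{\beta+1}(u)=(u,\overline{c_\beta[uD]})$ lies in $W_{\beta+1}$, proving the claim.

Write $\ell$ for first coordinates. Define subsets $R_n\subseteq\widehat W_n$ by $R_1=\widehat W_1$ and

$$R_{n+1}=\{(u,C):\{u\}\times C\subseteq\Gamma_n\},\qquad \Gamma_n=\{(u,y):y\in R_n,\ \ell(y)\in uD\}.$$

These sets are closed, by induction. Indeed, if $y\in C$ and $(u,y)\notin\Gamma_n$, choose an open box $O\times O'$ around $(u,y)$ that misses $\Gamma_n$. Then $O\times\Diamond O'$ is a neighbourhood of $(u,C)$ that misses $R_{n+1}$. Since $\Gamma_n$ is closed, another induction gives $c_n[P]\subseteq R_n$.

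Suppose the chain $(W_\beta)$ converges at $\alpha$. Write the coalgebra structure of $W_\alpha$ as $t\mapsto(\ell(t),N(t))$. Then $\ell(t)\in A$, $N(t)\ne\emptyset$, and

$$w^\alpha_{n+1}(t)=\big(\ell(t),\overline{w^\alpha_n[N(t)]}\big).$$

Call $t$ *regular* if $w^\alpha_n(t)\in R_n$ for all $n\ge1$. If $t$ is regular and $t'\in N(t)$, this formula shows that $t'$ is regular and $\ell(t')\in\ell(t)D$.

By the claim, a regular point exists, namely $c_\alpha(u)$ for any $u\in D^1$ with $\rho(u)=\alpha$. We therefore obtain an infinite sequence of elements of $A$, each extending the previous one. This gives an infinite descending sequence of ordinals, a contradiction.

If $\alpha$ is countable, so is $A$. By Sierpiński's theorem, every nonempty countable metrizable space without isolated points is homeomorphic to $\mathbb Q$. So $A$ is a retract of $A\times\mathbb Q\cong\mathbb Q$. The terminal chain of $A\times H^+$ is then a retract of that of $\mathbb Q\times H^+$, which consequently does not converge at $\alpha$. ∎

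## 7. Initial algebras

We prove Theorem C. The argument in [AMM] uses a terminal coalgebra and preservation of monomorphisms, and both can fail here. We instead use a variant of the initial chain with a coarser topology at limit stages.

**Step 1: a chain of subspaces.** We construct spaces $X_\alpha$ and compatible embeddings $i_{\alpha\beta}\colon X_\alpha\to X_\beta$, treated as inclusions. They will satisfy

$$X_0=\emptyset,\qquad X_{\alpha+1}=FX_\alpha,\qquad i_{\alpha+1,\beta+1}=Fi_{\alpha\beta},$$

and at a limit ordinal $\lambda$ the underlying set of $X_\lambda$ will be $\bigcup_{\alpha<\lambda}X_\alpha$. The map $i_\alpha=i_{\alpha,\alpha+1}$ then makes $X_\alpha$ a coalgebra, and the inclusions are homomorphisms. We maintain the invariant that the canonical cone $(X_\alpha\to W_n)_{n<\omega}$ is initial.

Successor steps work by (1) and Lemma 2.2(a). At a limit $\lambda$, the earlier canonical cones combine into functions $p_n\colon X_\lambda\to W_n$. Give $X_\lambda$ the initial topology for these functions. By the invariant, each $i_{\alpha\lambda}$ is an embedding.

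Let $i_\lambda\colon X_\lambda\to FX_\lambda$ be the function whose restriction to $X_{\alpha+1}$ is $Fi_{\alpha\lambda}$. It is injective and satisfies $Fp_n\circ i_\lambda=p_{n+1}$. Both $(Fp_n)$ and $(p_n)$ are initial, so $i_\lambda$ is an embedding, with canonical cone $(p_n)$.

**Step 2: the chain stabilises.** The images of the spaces $X_\alpha$ in $W_\omega$ increase, so they are constant from some ordinal $\kappa$ on. For $\kappa\le\alpha\le\beta$, the invariant shows that $i_{\alpha\beta}$ is an equivalence. Every block therefore sends it to a homeomorphism.

For exposed $E$ and $u\in EX$, define the *support* $\operatorname{supp}u\subseteq X$ recursively:

- it is $\{u\}$ for $E=\mathbf x$, and empty for constants and blocks;
- for a coproduct, it is the support in the relevant summand;
- for a product, a power or $V$, it is the union of the supports of the coordinates, values or members of $u$, respectively.

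By induction, $\operatorname{supp}(Ef(u))=f[\operatorname{supp}u]$. A second induction on $E$ gives

$$\kappa\le\alpha\le\beta,\quad u\in EX_\beta,\quad\operatorname{supp}u\subseteq X_\alpha\quad\Longrightarrow\quad u\in EX_\alpha.\tag{4}$$

For blocks, (4) holds by the choice of $\kappa$. For $V$ and powers, it holds because a compact set contained in a subspace is compact there, and a continuous map with values in a subspace is continuous into it.

Let $X_\infty$ be the union of all the $X_\alpha$, a priori a class. Each $x\in X_{\alpha+1}=FX_\alpha$ has a support contained in $X_\alpha$, and this support does not depend on $\alpha$. So we can define an ordinal rank by

$$\operatorname{rk}x=\sup\{\operatorname{rk}y+1:y\in\operatorname{supp}x\}.$$

To bound the ranks, replace all blocks and exposed constants of $F$ by $1$, obtaining $F^\flat$. The evident natural transformation $\pi\colon F\to F^\flat$ preserves supports. By Theorem B, $F^\flat$ has a terminal coalgebra $(T,\tau)$. The homomorphisms $(X_\alpha,\pi i_\alpha)\to(T,\tau)$ combine into a map $b\colon X_\infty\to T$ with

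$$\operatorname{supp}\tau(b(x))=b[\operatorname{supp}x].$$

By induction on $\operatorname{rk}x$, the equality $b(x)=b(x')$ implies $\operatorname{rk}x=\operatorname{rk}x'$. Since $T$ is a set, all ranks lie below some ordinal $\theta$.

By (4) and induction on $\gamma$, every element of rank less than $\gamma$ lies in $X_{\kappa+\gamma}$. Hence $X_\infty=X_\mu$ for $\mu=\kappa+\theta$, and $i_\mu$ is a homeomorphism.

**Step 3: recursion.** Let $a\colon FY\to Y$ be an algebra. We construct continuous maps $h_\alpha\colon X_\alpha\to Y$, each extending the earlier ones. Start with the empty map, put $h_{\alpha+1}=a\circ Fh_\alpha$, and take unions at limits. The map $h_{\alpha+1}$ extends $h_\alpha$, because its restriction to $X_{\beta+1}$ is $a\circ Fh_\beta=h_{\beta+1}$ for every $\beta<\alpha$.

We must prove that the union $h=h_\lambda$ is continuous at a limit ordinal $\lambda$. Let $X^*$ be $X_\lambda$ with its topology refined by the $h$-preimages of open sets. Let $e\colon X^*\to X_\lambda$ be the identity function, and let $h^*\colon X^*\to Y$ be the function $h$. Both are continuous. For $\alpha<\lambda$, the space $X_\alpha$ is a subspace of $X^*$, because $h_\alpha$ is continuous. So the inclusions $X_{\alpha+1}=FX_\alpha\to FX^*$ combine into a function $k\colon X_\lambda\to FX^*$ with

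$$Fe\circ k=i_\lambda,\qquad h=a\circ Fh^*\circ k.$$

We show by induction on $\alpha<\lambda$ that $h\colon X_\lambda\to Y$ is continuous at every point of $X_\alpha$. Only the successor step needs proof.

Suppose $h$ is continuous at the points of $X_\alpha$. Then $e$ is initial at those points. By Lemma 2.1, $Fe$ is initial at the points of $k[X_{\alpha+1}]$. Since $Fe\circ k=i_\lambda$ is continuous, $k$ is continuous at every point of $X_{\alpha+1}$. Hence so is $h$. This completes the induction and the construction.

Finally, $h_\mu=a\circ Fh_\mu\circ i_\mu$, so $h_\mu$ is an algebra homomorphism from $(X_\mu,i_\mu^{-1})$ to $(Y,a)$. Any such homomorphism agrees with $h_\alpha$ on $X_\alpha$, by induction on $\alpha$. Thus $(X_\mu,i_\mu^{-1})$ is initial. Applying this to $A+F$ gives the free algebra on $A$. ∎

## References

[AMM] J. Adámek, S. Milius, L. S. Moss, *Terminal coalgebras in countably many steps*, arXiv:2303.11071. Extends *On Kripke, Vietoris and Hausdorff polynomial functors*, CALCO 2023, LIPIcs 270, 21:1–21:20.

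[AMM2] J. Adámek, S. Milius, L. S. Moss, *Initial Algebras and Terminal Coalgebras*, Cambridge University Press, 2025.

[BK] G. Bezhanishvili, A. Kornell, *The category of topological spaces and open maps does not have products*, arXiv:2407.13951.

[E] R. Engelking, *General Topology*, Heldermann, 1989.

[GL] J. Goubault-Larrecq, *On the preservation of projective limits by functors of non-deterministic, probabilistic, and mixed choice*, arXiv:2407.10235.

[GS] H. P. Gumm, T. Schröder, *Products of coalgebras*, Algebra Universalis 46 (2001).

[HN] D. Hofmann, P. Nora, *Hausdorff coalgebras*, arXiv:1908.04380.

[HNN] D. Hofmann, R. Neves, P. Nora, *Limits in categories of Vietoris coalgebras*, Math. Structures Comput. Sci. 29 (2019); arXiv:1612.03318.

[M] E. Michael, *Topologies on spaces of subsets*, Trans. Amer. Math. Soc. 71 (1951).

[MV] L. S. Moss, I. D. Viglizzo, *Final coalgebras for functors on measurable spaces*, Inform. and Comput. 204 (2006).

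[SP] M. B. Smyth, G. D. Plotkin, *The category-theoretic solution of recursive domain equations*, SIAM J. Comput. 11 (1982).

[W] J. Worrell, *On the final sequence of a finitary set functor*, Theoret. Comput. Sci. 338 (2005).

[Z] P. Zenor, *On the completeness of the space of compact subsets*, Proc. Amer. Math. Soc. 26 (1970).
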